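\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vr}{\operatorname{vr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\small

\title{\bf Polytopes inside the $L_q$-centroid bodies\\ and the volume ratio of two convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $\mu$ be an isotropic log-concave measure on $\R^n$ and let $4\ls q\ls\log n$. We show that, in a subspace of small codimension, the Euclidean ball of radius $\sqrt{q/\log\log n}$ fits into a constant multiple of $Z_q(\mu)$ once it has been cut by $ne^{Cq}$ slabs of half-width one. From this we deduce that any two convex bodies in $\R^n$ have volume ratio at most $C\sqrt n\,(\log n\log\log n)^{1/4}$. The best previous estimate was $C\sqrt{n\log n}$, which is the limit of the method of random rotations in the isotropic position.
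\end{abstract}

\section{Introduction}

For a log-concave probability measure $\mu$ on $\R^n$ and $q\gr1$, the $L_q$-centroid body $Z_q(\mu)$ is the symmetric convex body with support function
\begin{equation}
h_{Z_q(\mu)}(y)=\Big(\int_{\R^n}|\ip xy|^q\,d\mu(x)\Big)^{1/q}.
\end{equation}
The measure is isotropic if it is centered and $Z_2(\mu)=B_2^n$. In that case $Z_q(\mu)\supseteq B_2^n$ for $q\gr2$, and the example of the cube shows that this inclusion cannot be improved by more than a constant. For the Gaussian measure, on the other hand, $Z_q$ is a ball of radius about $\sqrt q$. Giannopoulos, Stavrakakis, Tsolomitis and Vritsiou \cite{GSTV} studied how much of the ball $\sqrt qB_2^n$ is captured by $Z_q(\mu)$ in general, in terms of projections and covering numbers. They deduced an upper bound for the mean norm $M(K)$ of a symmetric isotropic convex body. After an improvement in \cite{GM}, the sharp bound for $M(K)$ was obtained by Bizeul and Klartag \cite{BK}, in combination with a third moment estimate of Letwin \cite{Letwin}. The sharp bound for the mean width is due to Bizeul \cite{Bizeul}.

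Estimates of this kind are a basic tool for placing one convex body inside another. The volume ratio of two convex bodies $K,L\subset\R^n$ is
\begin{equation}
\vr(K,L)=\inf\Big\{\Big(\frac{|K|}{|T(L)|}\Big)^{1/n}:\ T\hbox{ affine},\ T(L)\subseteq K\Big\},
\end{equation}
and a well-known problem asks whether $\vr(K,L)\ls C\sqrt n$ for all $K$ and $L$. This would be optimal for every $K$: strengthening a result of Khrabrov \cite{Kh}, Galicer, Merzbacher and Pinasco \cite{GMP1} showed that one can always find $L$ with $\vr(K,L)\gr c\sqrt n$. In 2002 Giannopoulos and Hartzoulaki \cite{GH} proved the upper bound $C\sqrt n\log n$, using a random rotation and Chevet's inequality. Recently Galicer, Merzbacher and Pinasco \cite{GMP2} used the isotropic position to lower it to $C\sqrt{n\log n}$. The remaining factor $\sqrt{\log n}$ is not a defect of the analysis. The bound for $M(K)$ is sharp, and a random rotation does lose this factor for the cube and the cross-polytope. Our main result goes below it.

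\begin{theorem}\label{th:vr}
Let $n\gr3$. For any two convex bodies $K$ and $L$ in $\R^n$,
\begin{equation}
\vr(K,L)\ls C\sqrt n\,(\log n\,\log\log n)^{1/4},
\end{equation}
where $C>0$ is an absolute constant.
\end{theorem}

We do not remove the logarithm altogether, so the question whether $\vr(K,L)\ls C\sqrt n$ remains open.

The proof rests on new information about the local structure of $Z_q(\mu)$. For the uniform measure on the isotropic cube one has $Z_q(\mu)\simeq B_\infty^n\cap\sqrt qB_2^n$, so the failure of $Z_q(\mu)$ to contain the Gaussian ball is due to just $n$ slabs. The next theorem says that something similar is true for every measure.

\begin{theorem}\label{th:Zq}
Let $\mu$ be an isotropic log-concave measure on $\R^n$ and let $4\ls q\ls\log n$. There exist a subspace $F$ of codimension at most $n/\log^6n$ and $u_1,\ldots,u_N\in S^{n-1}$, with $N\ls ne^{101q}$, such that
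\begin{equation}\label{eq:Zq}
\Big\{x\in F:\ \|x\|_2\ls\sqrt{\frac q{\log\log n}},\ \ \max_{i\ls N}|\ip x{u_i}|\ls1\Big\}\subseteq CZ_q(\mu),
\end{equation}
where $C>0$ is an absolute constant.
\end{theorem}

The point is that $N$ is linear in $n$. For comparison, a net for $Z_q^\circ(\mu)$ at the relevant scale has, in the case of the cube, cardinality about $n^{q/\log\log n}$. Theorem \ref{th:Zq} is proved in Section 5. It combines a comparison of $\mu$ with the Gaussian measure, given in Section 3, with a lemma on inner products of independent random vectors, given in Section 4.

Because the slabs are so few, we can force a Gaussian matrix to respect all of them, on an event whose probability is small but not too small. This leads in Section 6 to the following small ball version of Chevet's inequality.

\begin{theorem}\label{th:op}
Let $n\gr3$ and let $K_1,K_2$ be symmetric convex bodies in $\R^n$ whose uniform probability measures are isotropic. If $\Gamma$ is an $n\times n$ matrix with independent standard Gaussian entries, then
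\begin{equation}
{\mathbb P}\Big(\Gamma(K_2^\circ)\subseteq C(\log n\,\log\log n)^{1/4}K_1\Big)\gr\exp\Big(-\frac{n^2}{\log^4n}\Big).
\end{equation}
\end{theorem}

In Section 7 we show that a set of matrices of this measure contains, up to a harmless perturbation, a matrix with large determinant, and we deduce Theorem \ref{th:vr}. The last section contains a consequence for the volume of the unit ball of a space of operators, and some comments.

\section{Notation and preliminaries}

We write $\ip\cdot\cdot$ and $\|\cdot\|_2$ for the Euclidean structure of $\R^n$, $B_2^n$ and $S^{n-1}$ for its unit ball and sphere, $|\cdot|$ for volume, and $P_F$ for the orthogonal projection onto a subspace $F$. The operator and Hilbert--Schmidt norms of a matrix are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$. The letters $c,C,C_1,\ldots$ stand for positive absolute constants, and $a\simeq b$ means $ca\ls b\ls Ca$. In all three theorems we may, and do, assume that $n$ exceeds a large absolute constant. The remaining cases follow by increasing $C$. Standard facts quoted without reference can be found in \cite{AGM} and \cite{BGVV}.

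\medskip

\noindent\textbf{Convex bodies.} For a symmetric convex body $K$, we denote its norm by $\|\cdot\|_K$ and its polar by $K^\circ$. We call $K$ \emph{normalized} if its uniform probability measure $\mu_K$ is isotropic. Every symmetric convex body has a normalized linear image. If $K$ is normalized, then
\begin{equation}\label{eq:norm}
B_2^n\subseteq Z_q(\mu_K)\subseteq K\quad(q\gr2)\qquad\hbox{and}\qquad|K|^{1/n}\ls\sqrt{2\pi e}.
\end{equation}
The last inequality holds because the Gaussian measure has maximal entropy for a given covariance. We also use the Bourgain--Milman inequality $(|K||K^\circ|)^{1/n}\gr c/n$ from \cite{BM}.

\medskip

\noindent\textbf{Gaussian measure.} Let $\gamma$ be the standard Gaussian measure on the Euclidean space under consideration, and let $G$ be a random vector with law $\gamma$. For a bounded set $A$ put $\ell_*(A)=\E\sup_{a\in A}\ip Ga$. If $U$ is symmetric and convex, then
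\begin{equation}\label{eq:shift}
e^{-\|x\|_2^2/2}\gamma(U)\ls\gamma(U+x)\ls\gamma(U)
\end{equation}
for every $x$. For any Borel set $A$ and $r>0$,
\begin{equation}\label{eq:conc}
\gamma(A)\,\gamma(\{x:\dist(x,A)\gr r\})\ls e^{-r^2/4}.
\end{equation}
Royen's correlation inequality \cite{Royen} states that $\gamma(U\cap U')\gr\gamma(U)\gamma(U')$ for closed symmetric convex sets $U,U'$. Chevet's inequality, in the form given by Gordon \cite{Gordon}, states that if $A,B\subseteq\delta B_2^n$ then
\begin{equation}\label{eq:chevet}
\E\sup_{a\in A,\,b\in B}\ip{\Gamma b}a\ls\delta\big(\ell_*(A)+\ell_*(B)\big).
\end{equation}

\medskip

\noindent\textbf{Log-concave measures.} We need the following recent estimate; see \cite[Theorem 1.2 and the proof of Theorem 1.1]{Letwin}. It can also be derived from the argument of Chen and Klartag \cite{CK}, as explained in \cite[Appendix A]{Bizeul}.

\begin{theorem}[Letwin]\label{th:letwin}
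If $Z$ is an isotropic log-concave random vector in $\R^n$ and $\theta\in S^{n-1}$, then $\|\E\ip Z\theta\,Z\otimes Z\|_{\rm HS}^2\ls8$.
\end{theorem}

\section{Comparison with the Gaussian measure}

The next proposition is a variant of the comparison theorem of Bizeul and Klartag \cite{BK}, and the heat flow argument at the end of its proof is theirs. The difference is that we allow a small Euclidean error, which lets us take $t$ much smaller than $\sqrt{\log n}$.

\begin{proposition}\label{prop:comp}
Let $\mu$ be a compactly supported isotropic log-concave measure on $\R^n$ and let $t\gr9$. There are random vectors $X$ and $Y$, with $X$ distributed according to $\mu$ and $\E\|Y\|_2^2\ls ne^{-t^2/288}$, such that
\begin{equation*}
\E\Phi(G/t)\ls\E\Phi(X+Y)
\end{equation*}
for every convex function $\Phi:\R^n\to[0,\infty)$ of at most quadratic growth.
\end{proposition}

\noindent\textit{Proof.} We use Eldan's stochastic localization \cite[Section 2]{Eldan}. It provides random log-concave probability measures $(\mu_s)_{s\gr0}$, adapted to a Brownian motion $(W_s)$, with $\mu_0=\mu$ and $\E\mu_s=\mu$. Their barycenters $a_s$ and their covariance matrices $A_s$, which are invertible, satisfy
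\begin{equation*}
da_s=A_s^{1/2}dW_s,\qquad dA_s=\sum_{k=1}^nA_s^{1/2}H_{k,s}A_s^{1/2}\,dW_{k,s}-A_s\,ds.
\end{equation*}
Here $H_{k,s}=\E Z_k\,Z\otimes Z$, where $Z$ is the image of $\mu_s$ under the map $x\mapsto A_s^{-1/2}(x-a_s)$. The tensor of third moments is symmetric, so Theorem \ref{th:letwin} gives $\sum_kH_{k,s}^2\preceq8I$.

Let $p$ be a positive integer. The second derivative of $A\mapsto\tr A^{-p}$ in the direction $A^{1/2}HA^{1/2}$ equals
\begin{equation*}
p\sum_{i=0}^p\tr\big(A^{-i}HA^{-(p-i)}H\big)\ls p(p+1)\tr(A^{-p}H^2),
\end{equation*}
as one sees by diagonalizing $A$ and using the arithmetic-geometric means inequality. By It\^o's formula the drift of $\tr A_s^{-p}$ is at most $(p+4p(p+1))\tr A_s^{-p}\ls9p^2\tr A_s^{-p}$. Thus $e^{-9p^2s}\tr A_s^{-p}$ is a non-negative local supermartingale, and $\E\tr A_s^{-p}\ls ne^{9p^2s}$.

Let $Q_s$ be the spectral projection of $A_s$ corresponding to $(0,1/4]$. Set $\tau=4/t^2$ and $p=\lfloor t^2/72\rfloor\gr t^2/144$. For $s\ls\tau$ we have $9p^2s\ls p/2$, and hence
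\begin{equation*}
\E\tr Q_s\ls4^{-p}ne^{p/2}\ls ne^{-p/2}\ls ne^{-t^2/288}.
\end{equation*}
So $Y=\int_0^\tau Q_s\,dW_s$ satisfies the required bound.

Put $\Sigma_s=A_s^{1/2}+Q_s$ and $M_s=\int_0^s\Sigma_r\,dW_r$. Then $M_\tau=a_\tau+Y$, the matrices $\Sigma_s$ are uniformly bounded, and $\Sigma_s^2\succeq I/4$. The function $v(s,y)=\E\Phi(y+\frac12\sqrt{\tau-s}\,G)$ is convex in $y$ and solves $\partial_sv+\frac18\Delta v=0$. Therefore $v(s,M_s)$ has drift $\frac12\tr\big((\Sigma_s^2-I/4)\nabla^2v\big)\gr0$, and
\begin{equation*}
\E\Phi(G/t)=v(0,0)\ls\E\Phi(a_\tau+Y).
\end{equation*}
Finally, given the Brownian path, let $X$ have law $\mu_\tau$. Then $X$ has law $\mu$ and conditional mean $a_\tau$, and Jensen's inequality completes the proof. $\hfill\Box$

\medskip

The first assertion of the next corollary is the mean norm estimate of \cite{BK}. Sharp entropy estimates related to the second one were obtained, in a different position, by Paouris and Pathak \cite{PP}.

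\begin{corollary}\label{cor:small}
Let $K$ be a normalized symmetric convex body in $\R^n$. Then $\ell_*(K^\circ)\ls C\sqrt{\log n}$, and for every $1\ls h\ls\log n$,
\begin{equation}\label{eq:small}
\gamma(C\sqrt h\,K)\gr\exp(-53\,ne^{-h}).
\end{equation}
\end{corollary}

\noindent\textit{Proof.} For $h\gr1$ write $m_h=ne^{-h}$. Proposition \ref{prop:comp} with $\Phi=\dist(\cdot,K)^2$ and $t=C_1\sqrt h$ gives
\begin{equation*}
\E\dist(G,C_1\sqrt hK)^2\ls t^2ne^{-t^2/288}\ls m_h/2,
\end{equation*}
if $C_1$ is large enough. Since $B_2^n\subseteq K$, the choice $h=\log n$ proves the first assertion.

By Markov's inequality, $U_h=C_1\sqrt hK+\sqrt{m_h}B_2^n$ has Gaussian measure at least $1/2$. We now argue as in Talagrand's proof of the dual Sudakov inequality. Choose a maximal family of points $x_i\in8\sqrt{m_h}B_2^n$ for which the sets $x_i+U_h$ are disjoint. By \eqref{eq:shift} there are at most $2e^{32m_h}$ such points, and the sets $x_i+2U_h$ cover the ball. After rescaling we see that, for every $\rho>0$ and $h\gr1$, the ball $\rho B_2^n$ is covered by $2e^{32m_h}$ translates of
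\begin{equation*}
\frac{C_1\rho\sqrt h}{4\sqrt{m_h}}\,K+\frac\rho4B_2^n.
\end{equation*}
Fix $h\ls\log n$, so that $m_h\gr1$. Apply this covering with $\rho_i=4^{-i}\sqrt{m_h}$ and with $h+i$ in place of $h$, for $i=0,1,\ldots$, until $\rho_i\ls1$, at which point $\rho_iB_2^n\subseteq K$. There are at most $m_h$ steps, and the coefficients of $K$ add up to at most
\begin{equation*}
1+\frac{C_1}4\sum_{i\gr0}(\sqrt e/4)^i\sqrt{h+i}\ls C_2\sqrt h.
\end{equation*}
Hence $\sqrt{m_h}B_2^n$ is covered by $2^{m_h}\exp(32\sum_{i\gr0}m_{h+i})\ls e^{52m_h}$ translates of $C_2\sqrt hK$. It follows that $U_h$ is covered by the same number of translates of $(C_1+C_2)\sqrt hK$. Now \eqref{eq:small} follows from the right hand side of \eqref{eq:shift}. $\hfill\Box$

\section{Inner products of independent vectors}

In this section $\nu$ is a finite measure with finite support in $RB_2^n$, and all sets are subsets of its support. We write $z_S$ for the barycenter of $\nu$ restricted to a non-empty set $S$.

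Suppose that the half-spaces at distance $\alpha$ from the origin have very small measure. Since points of the support may have length $R$, this directly controls only those inner products $\ip xy$ which exceed $\alpha R$. We show that, under a bound on second moments, it controls all inner products which exceed $4\alpha^2$. The proof combines two combinatorial devices: dependent random choice (see \cite{FS}), and an energy increment of the kind used in Szemer\'edi's regularity lemma.

\begin{proposition}\label{prop:inner}
Let $R\gr2$ and $\alpha\gr\sqrt{10\log R}$, and let $d$ be the total mass of $\nu$. Assume that for every $u\in S^{n-1}$,
\begin{equation}\label{eq:hyp}
\int\ip xu^2d\nu(x)\ls1\qquad\hbox{and}\qquad\nu(\{x:\ip xu\gr\alpha\})\ls e^{-100R^2}.
\end{equation}
Then, for every $s\gr4\alpha^2$,
\begin{equation}\label{eq:inner}
(\nu\otimes\nu)(\{(x,y):\ip xy\gr s\})\ls de^{-2s}.
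\end{equation}
\end{proposition}

\noindent\textit{Proof.} Suppose that \eqref{eq:inner} fails for some $s\gr4\alpha^2$. Then $40\log R\ls s\ls R^2$. Put $N(y)=\{x:\ip xy\gr s\}$ and $\eta=e^{-2s}/(8R^4)$. Since $64R^{10}\ls R^{16}\ls e^s$, we have
\begin{equation}\label{eq:eta}
\frac\eta{8R^6}\gr e^{-3s}\gr e^{-3R^2}.
\end{equation}

\smallskip

\noindent\emph{Step 1: localization.} For a point $w$ of the support let $D(w)=\{x:\ip xw\gr1/(2R^2)\}$. By \eqref{eq:hyp} and Chebyshev's inequality, $\nu(D(w))\ls4R^6$.

Let $y$ satisfy $\nu(N(y))\gr e^{-2s}/2$, and choose $x$ and $w$ independently from $N(y)$ according to the normalized restriction of $\nu$. Then
\begin{equation*}
\E\ip xw=\|z_{N(y)}\|_2^2\gr s^2/R^2\gr1/R^2.
\end{equation*}
As $\ip xw\ls R^2$, the probability that $x\in D(w)$ is at least $1/(2R^4)$. Consequently, for a proportion at least $1/(4R^4)$ of the points $w\in N(y)$,
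\begin{equation}\label{eq:good}
\nu(N(y)\cap D(w))\gr\frac{\nu(N(y))}{4R^4}\gr\eta.
\end{equation}
The integral of $\nu(N(y))$ over the points $y$ under consideration is at least $de^{-2s}/2$. So the pairs $(w,y)$ with $\nu(N(y)\cap D(w))\gr\eta$ have $(\nu\otimes\nu)$-measure at least $d\eta$. By Fubini's theorem we can fix $w$ such that, with $D=D(w)$, the set
\begin{equation*}
\mathcal Y=\{y:\nu(N(y)\cap D)\gr\eta\}
\end{equation*}
has measure at least $\eta$. In particular $\eta\ls\nu(D)\ls4R^6$.

\smallskip

\noindent\emph{Step 2: a partition of $D$.} Call a set \emph{admissible} if its measure is at least $e^{-80R^2}$. By \eqref{eq:hyp}, an admissible set $S$ satisfies
\begin{equation}\label{eq:bary}
\|z_S\|_2\ls\alpha+Re^{-20R^2}\ls2\alpha.
\end{equation}
Set $\beta=\alpha^2/(4R^2)$. Among the partitions of $D$ into admissible cells (the trivial partition is one of them), choose one which maximizes
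\begin{equation*}
J=\sum_{\hbox{\scriptsize cells }Q}\nu(Q)\big(\|z_Q\|_2^2+\beta\log\nu(Q)\big).
\end{equation*}
Call a cell \emph{large} if its measure is at least $e^{-40R^2}$. We record two properties of this partition.

First, the cells which are not large have total measure $m<e^{-20R^2}$. Indeed, by \eqref{eq:bary} they contribute at most $m(4\alpha^2-40\beta R^2)=-6\alpha^2m$ to $J$. If $m\gr e^{-20R^2}$, then their union, taken as a single cell, would contribute at least $-20\beta R^2m=-5\alpha^2m$, contradicting maximality.

Second, if $Q$ is a large cell and $S\subseteq Q$ has relative measure $\xi=\nu(S)/\nu(Q)\gr e^{-3s}$, then
\begin{equation}\label{eq:stable}
R\,\|z_S-z_Q\|_2\ls s/2.
\end{equation}
To see this, note that $S$ is admissible. If $Q\setminus S$ is not admissible, then $1-\xi\ls e^{-40R^2}$ and $\|z_S-z_Q\|_2\ls2Re^{-40R^2}$, which gives \eqref{eq:stable}. If $Q\setminus S$ is admissible, then splitting $Q$ into $S$ and $Q\setminus S$ cannot increase $J$. Therefore
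\begin{equation*}
\xi\|z_S-z_Q\|_2^2\ls\beta\Big(\xi\log\frac1\xi+(1-\xi)\log\frac1{1-\xi}\Big)\ls\beta\xi\Big(1+\log\frac1\xi\Big)\ls4\beta\xi s.
\end{equation*}
Thus $R\|z_S-z_Q\|_2\ls\alpha\sqrt s\ls s/2$.

\smallskip

\noindent\emph{Step 3: a heavy half-space.} Let $y\in\mathcal Y$. By the first property and \eqref{eq:eta}, the large cells contain a part of $N(y)$ of measure at least $\eta/2$. So in some large cell $Q$ the set $S=N(y)\cap Q$ has relative measure at least $\eta/(8R^6)\gr e^{-3s}$. Since $\ip y{z_S}\gr s$, inequality \eqref{eq:stable} gives $\ip y{z_Q}\gr s/2\gr2\alpha^2$. By \eqref{eq:bary}, this implies $\ip y{z_Q/\|z_Q\|_2}\gr\alpha$.

There are at most $4R^6e^{40R^2}$ large cells. Hence one of them serves a subset of $\mathcal Y$ of measure at least $\eta e^{-40R^2}/(4R^6)\gr e^{-43R^2}$. This contradicts \eqref{eq:hyp}. $\hfill\Box$

\section{Polytopes inside the $L_q$-centroid bodies}

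In this section $4\ls q\ls\log n$ and
\begin{equation}\label{eq:par}
R=\sqrt q,\qquad\alpha=\sqrt{10\log\log n},\qquad d=\frac n{\log^8n},\qquad p=\frac{e^{-100q}}d.
\end{equation}
We may assume that $\mu$ has compact support. Indeed, conditioning $\mu$ on larger and larger balls and returning to the isotropic position, we get measures whose $L_q$-centroid bodies converge to $Z_q(\mu)$.

We first show that short vectors which lie far outside $Z_q(\mu)$ cannot be well spread. The argument is a second moment computation for a mixture of shifted Gaussian measures, of the type used in the theory of signal detection (see \cite{IS}).

\begin{proposition}\label{prop:spread}
There is an absolute constant $C_3$ with the following property. Let $\pi$ be a symmetric probability measure with finite support in
\begin{equation*}
\Omega=\{x\in RB_2^n:\|x\|_{Z_q(\mu)}\gr C_3\alpha\}.
\end{equation*}
Then there exists $u\in S^{n-1}$ such that either $\int\ip xu^2d\pi(x)>1/d$ or $\pi(\{x:\ip xu\gr\alpha\})>p$.
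\end{proposition}

\noindent\textit{Proof.} Suppose not. Then the measure $\nu=d\cdot\pi$ satisfies \eqref{eq:hyp}. For $x$ in the support of $\pi$ choose $b(x)\in Z_q^\circ(\mu)$ with $\ip x{b(x)}\gr C_3\alpha$ and $b(-x)=-b(x)$. Note that $\|b(x)\|_2\ls1$. Define
\begin{equation*}
V(g)=\int b(x)\,e^{\ip gx-\|x\|_2^2/2}\,d\pi(x),\qquad g\in\R^n.
\end{equation*}
Then
\begin{equation}\label{eq:lower}
\E\ip G{V(G)}=\int\ip x{b(x)}\,d\pi(x)\gr C_3\alpha.
\end{equation}

We claim that $V(G)$ is short. Let $x,y$ be independent with law $\pi$, and let $\zeta=\ip xy$. A direct computation gives $\E\|V(G)\|_2^2=\E\ip{b(x)}{b(y)}e^\zeta$. We have $\E\ip{b(x)}{b(y)}=0$ by symmetry. The bound on the second moments of $\pi$ gives
\begin{equation*}
\E\ip{b(x)}{b(y)}\zeta=\|\E\,b(x)\otimes x\|_{\rm HS}^2\ls\frac1d\qquad\hbox{and}\qquad\E\zeta^2\ls\frac{R^2}d.
\end{equation*}
Moreover, $|\zeta|\ls R^2$, and Proposition \ref{prop:inner} shows that ${\mathbb P}(|\zeta|\gr s)\ls2e^{-2s}/d$ for $s\gr4\alpha^2$. Using $|e^\zeta-1-\zeta|\ls\zeta^2e^{|\zeta|}$, we obtain
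\begin{equation}\label{eq:short}
\E\|V(G)\|_2^2\ls\frac1d\Big(1+R^2e^{4\alpha^2}+2R^4\sum_{j\gr0}e^{1-4\alpha^2-j}\Big)\ls\frac{e^{6\alpha^2}}d\ls\frac{e^{7\alpha^2}}n.
\end{equation}

Now let $t=45\alpha$ and $m=ne^{-7\alpha^2}$. Since $45^2/288>7$, the vector $Y$ of Proposition \ref{prop:comp} satisfies $\E\|Y\|_2^2\ls m$. Consider the convex functions
\begin{equation*}
\Psi(y)=\int|\ip y{b(x)}|^qd\pi(x),\qquad\Phi(g)=\min_{y\in\R^n}\Big(\Psi(y)+\frac{\|g-y\|_2^2}m\Big).
\end{equation*}
Note that $\Phi(g)\ls\|g\|_2^2/m$. We have $\E\Psi(X)\ls1$, because $b(x)\in Z_q^\circ(\mu)$. Hence
\begin{equation*}
\E\Phi(G/t)\ls\E\Phi(X+Y)\ls\E\Psi(X)+\frac{\E\|Y\|_2^2}m\ls2.
\end{equation*}
Taking the minimizer in the definition of $\Phi$, we write $G/t=y(G)+e(G)$ with $\E\Psi(y(G))\ls2$ and $\E\|e(G)\|_2^2\ls2m$.

By \eqref{eq:short} and the Cauchy--Schwarz inequality, $\E\ip{e(G)}{V(G)}\ls\sqrt2$. If $q'$ is the conjugate exponent of $q$, then H\"older's inequality for the measure $\gamma\otimes\pi$ gives
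\begin{equation*}
\E\ip{y(G)}{V(G)}\ls2^{1/q}\Big(\int\E\,e^{q'\ip Gx-q'\|x\|_2^2/2}\,d\pi(x)\Big)^{1/q'}\ls2^{1/q}e^{(q'-1)q/2}\ls4.
\end{equation*}
Thus $\E\ip G{V(G)}\ls6t=270\alpha$. This contradicts \eqref{eq:lower} if $C_3=300$. $\hfill\Box$

\medskip

To prove Theorem \ref{th:Zq} we dualize this statement and then sample. The sampling step is a version with margin of the $\varepsilon$-net theorem \cite{HW}. We prove it by a Gaussian perturbation, in the manner of the PAC-Bayesian margin bounds \cite{LS}.

\medskip

\noindent\textit{Proof of Theorem \ref{th:Zq}.} We may assume that $\Omega\neq\emptyset$. Let $\Omega_0\subseteq\Omega$ be a finite symmetric $\frac1{4\sqrt n}$-net of $\Omega$. Let $\mathcal C\subset\R^{\Omega_0}$ be the convex hull of the even functions
\begin{equation*}
x\mapsto p^{-1}\mathbf 1_{\{|\ip xu|\gr\alpha\}}\qquad\hbox{and}\qquad x\mapsto d\,\ip xu^2,\qquad u\in S^{n-1}.
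\end{equation*}
Some function in $\mathcal C$ is greater than $3/4$ everywhere on $\Omega_0$. Otherwise, separating $\mathcal C$ from the open set of all such functions, we would find a probability measure on $\Omega_0$ for which every member of $\mathcal C$ has mean at most $3/4$. Its symmetrization would contradict Proposition \ref{prop:spread}. So there are a probability measure $\lambda$ on $S^{n-1}$ and a positive semi-definite matrix $M$ with $\tr M\ls d$, such that
\begin{equation}\label{eq:minimax}
p^{-1}\lambda(\{u:|\ip xu|\gr\alpha\})+\ip{Mx}x>\frac34\qquad(x\in\Omega_0).
\end{equation}

Let $F$ be the span of the eigenvectors of $M$ whose eigenvalues are at most $1/(8q)$. Its codimension is at most $8qd\ls n/\log^6n$. If $x\in\Omega\cap F$ and $x_0$ is a nearest point of $\Omega_0$, then $\ip{Mx_0}{x_0}\ls(8^{-1/2}+4^{-1})^2<3/8$. Applying \eqref{eq:minimax} to $x_0$, we get
\begin{equation}\label{eq:frac}
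\lambda(\{u:|\ip xu|\gr\alpha-1\})\gr p/3\qquad(x\in\Omega\cap F).
\end{equation}

Let $N=\lceil ne^{100q}\rceil$ and $\sigma=2\sqrt{\log N}$, and let $u_1,\ldots,u_N$ be independent with law $\lambda$. Consider the random set
\begin{equation*}
\mathcal B=\Big\{y\in\R^n:\ \lambda(\{u:|\ip yu|\gr\alpha-2\})\gr\frac p6\ \hbox{ and }\ \max_{i\ls N}|\ip y{u_i}|<\alpha-2\Big\}.
\end{equation*}
A fixed point belongs to $\mathcal B$ with probability at most $e^{-pN/6}$. Since $pN\gr\log^8n$, Fubini's theorem allows us to fix $u_1,\ldots,u_N$ so that
\begin{equation}\label{eq:B}
\gamma(\sigma\mathcal B)\ls\exp\big(-\tfrac16\log^8n\big).
\end{equation}

Suppose that some $x\in\Omega\cap F$ satisfies $\max_i|\ip x{u_i}|\ls\alpha/2$. With probability at least $3/4$ we have $\max_i|\ip G{u_i}|\ls\sigma$. By Markov's inequality, again with probability at least $3/4$, the bound $|\ip Gu|\ls\sigma$ holds on at least half of the $\lambda$-measure of the set in \eqref{eq:frac}. On the intersection of these events $x+G/\sigma\in\mathcal B$, because $\alpha/2+1<\alpha-2$. By the Cauchy--Schwarz inequality,
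\begin{equation*}
\frac12\ls{\mathbb P}(G+\sigma x\in\sigma\mathcal B)\ls\gamma(\sigma\mathcal B)^{1/2}e^{\sigma^2q/2}.
\end{equation*}
As $\sigma^2q\ls C\log^2n$, this contradicts \eqref{eq:B}.

We have shown that every $x\in F$ with $\|x\|_2\ls\sqrt q$ and $\max_i|\ip x{u_i}|\ls\alpha/2$ belongs to $C_3\alpha Z_q(\mu)$. Dividing by $\sqrt{\log\log n}\ls\alpha/2$, we get \eqref{eq:Zq}. $\hfill\Box$

\medskip

We will use the theorem in the following dual form.

\begin{corollary}\label{cor:dec}
Let $K$ be a normalized symmetric convex body in $\R^n$, let $4\ls q\ls\log n$, and set $\delta=\sqrt{(\log\log n)/q}$. There exist a subspace $E$ with $\dim E\ls n/\log^6n$, unit vectors $u_1,\ldots,u_N$ with $N\ls ne^{101q}$, and a symmetric compact set $A\subseteq\delta B_2^n$ with $\ell_*(A)\ls C\sqrt{\log n}$, such that
\begin{equation}\label{eq:dec}
K^\circ\subseteq C_4\big(\conv\{\pm u_i\}+2(B_2^n\cap E)+A\big),
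\end{equation}
where $C_4\gr1$ is an absolute constant.
\end{corollary}

\noindent\textit{Proof.} Apply Theorem \ref{th:Zq} to $\mu_K$, and put $E=F^\perp$ and $U=\conv\{\pm u_i\}$. Using \eqref{eq:norm} and taking polars in \eqref{eq:Zq}, we get $C_4^{-1}K^\circ\subseteq U+E+\delta B_2^n$. So for every $a\in C_4^{-1}K^\circ$ there is $u\in U$ with $\|P_F(a-u)\|_2\ls\delta$. Also $\|P_E(a-u)\|_2\ls2$, because $K^\circ\subseteq B_2^n$. Thus \eqref{eq:dec} holds with
\begin{equation*}
A=P_F(C_4^{-1}K^\circ+U)\cap\delta B_2^n.
\end{equation*}
By Corollary \ref{cor:small}, $\ell_*(A)\ls\ell_*(K^\circ)+\sqrt{2\log(2N)}\ls C\sqrt{\log n}$. $\hfill\Box$

\section{Small ball estimate for the operator norm}

The idea of imposing many symmetric constraints by a correlation inequality, and then using the fact that the resulting set is not too small, goes back to Gluskin \cite{Gl}. Here the constraints come from Corollary \ref{cor:dec}.

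\medskip

\noindent\textit{Proof of Theorem \ref{th:op}.} Set $q=\sqrt{\log n\,\log\log n}$. With $\delta$ as in Corollary \ref{cor:dec}, we have $\delta\sqrt{\log n}=\sqrt q$. Apply that corollary to $K_1$ and to $K_2$, and denote the resulting objects by $E_1,(u_i),A_1$ and $E_2,(v_j),A_2$. Let $t=C_5\sqrt q$, where $C_5$ is a large constant. Consider the following conditions on $\Gamma$:
\begin{enumerate}
\item[(i)] $\Gamma^Tu_i\in tK_2$ for all $i$, and $\Gamma v_j\in tK_1$ for all $j$;
\item[(ii)] $|\ip{\Gamma v_j}{u_i}|\ls t$ for all $i$ and $j$;
\item[(iii)] $\|P_{E_1}\Gamma\|_{\rm op}\ls1$ and $\|\Gamma P_{E_2}\|_{\rm op}\ls1$;
\item[(iv)] $|\ip{\Gamma b}a|\ls t$ for all $a\in A_1$ and $b\in A_2$.
\end{enumerate}
Each individual constraint defines a closed symmetric convex set of matrices. By Royen's inequality, the probability that they all hold is at least the product of their probabilities.

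The vectors $\Gamma^Tu_i$ and $\Gamma v_j$ are standard Gaussian. By \eqref{eq:small} with $h=110q$, the constraints in (i) contribute a factor at least
\begin{equation*}
\exp(-2ne^{101q}\cdot53ne^{-110q})=\exp(-106n^2e^{-9q}).
\end{equation*}
There are at most $n^2e^{202q}$ constraints in (ii), and each fails with probability at most $2e^{-t^2/2}$. For large $C_5$ they contribute a factor at least $\exp(-n^2e^{-9q})$. Each constraint in (iii) holds if $n\dim E_k$ independent standard Gaussian variables all have absolute value at most $1/n$. So (iii) contributes at least $(2n)^{-2n^2/\log^6n}$. Finally, (iv) has probability at least $1/2$ for large $C_5$, by \eqref{eq:chevet} and Markov's inequality. Since $q\gr\log\log n$, the product of all these factors is at least $\exp(-n^2/\log^4n)$.

Assume now that (i)--(iv) hold, and let $a\in C_4^{-1}K_1^\circ$ and $b\in C_4^{-1}K_2^\circ$. Following \eqref{eq:dec}, write
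\begin{equation*}
a=u+e+a',\qquad b=v+f+b',
\end{equation*}
where $u\in\conv\{\pm u_i\}$, $v\in\conv\{\pm v_j\}$, the vectors $e\in E_1$ and $f\in E_2$ have length at most $2$, $a'\in A_1$ and $b'\in A_2$. By bilinearity,
\begin{equation*}
\ip{\Gamma b}a=\ip{\Gamma b'}{a'}+\ip{\Gamma b}{u+e}+\ip{\Gamma(v+f)}a-\ip{\Gamma(v+f)}{u+e}.
\end{equation*}
The first term is at most $t$ by (iv). The second and the third are at most $t+2$ by (i) and (iii). The last one has absolute value at most $t+8$ by (ii) and (iii). Therefore $\Gamma(K_2^\circ)\subseteq C_4^2(4t+12)K_1$, and $t=C_5(\log n\,\log\log n)^{1/4}$. $\hfill\Box$

\section{Upper bound for the volume ratio}

A Gaussian matrix has small determinant with probability much larger than $\exp(-n^2/\log^4n)$, so Theorem \ref{th:op} does not immediately yield a matrix with large determinant. However, only a few singular values can be too small, and these can be raised at little cost.

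\begin{lemma}\label{lem:det}
Let $\mathcal T$ be a closed set of $n\times n$ matrices with $\gamma(\mathcal T)\gr\exp(-n^2/\log^4n)$. There are $T\in\mathcal T$ and a matrix $\widetilde T$ such that $\|\widetilde T-T\|_{\rm op}\ls1$ and $|\det\widetilde T|^{1/n}\gr c\sqrt n$.
\end{lemma}

\noindent\textit{Proof.} Let $\eta=1/\log n$, and denote the singular values of a matrix by $s_1\gr\cdots\gr s_n$. We claim that each of the following events has probability at least $9/10$:
\begin{enumerate}
\item[(a)] $\Gamma$ is at Hilbert--Schmidt distance at most $3\eta^2n$ from $\mathcal T$;
\item[(b)] $s_1(\Gamma)\ls3\sqrt n$;
\item[(c)] $|\det\Gamma|\gr(c_1\sqrt n)^n$;
\item[(d)] at most $40\eta n$ singular values of $\Gamma$ are less than or equal to $\eta\sqrt n$.
\end{enumerate}
For (a) this follows from \eqref{eq:conc}, and (b) is standard. For (c), recall that $|\det\Gamma|$ is distributed as a product of independent $\chi$ variables with $1,\ldots,n$ degrees of freedom. Hence $\E|\det\Gamma|^{-1/2}\ls C^n(n!)^{-1/4}$, and Markov's inequality applies.

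For (d), let $k=\lceil\eta n\rceil$ and let $\Gamma'$ consist of the first $n-k$ columns of $\Gamma$. The formula for the mean of an inverse Wishart matrix gives
\begin{equation*}
\E\sum_{i\ls n-k}s_i(\Gamma')^{-2}=\frac{n-k}{k-1}\ls\frac2\eta.
\end{equation*}
Since $s_i(\Gamma)\gr s_i(\Gamma')$, the expected number of singular values of $\Gamma$ in $[0,\eta\sqrt n]$ is at most $k+2\eta n\ls4\eta n$. This proves the claim.

Fix a matrix $\Gamma$ satisfying (a)--(d), and $T\in\mathcal T$ with $\|T-\Gamma\|_{\rm HS}\ls3\eta^2n$. By Mirsky's inequality (see \cite{Bhatia}), $\sum_i(s_i(T)-s_i(\Gamma))^2\ls9\eta^4n^2$. Thus $|s_i(T)-s_i(\Gamma)|\gr\eta\sqrt n/2$ for at most $36\eta^2n$ indices $i$. Together with (d), this shows that $s_i(T)\gr s_i(\Gamma)/2$ for all but $76\eta n$ indices.

Let $\widetilde T$ have the same singular vectors as $T$, and singular values $\max\{s_i(T),1\}$. Then $\|\widetilde T-T\|_{\rm op}\ls1$, and (b) and (c) give
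\begin{equation*}
|\det\widetilde T|\gr2^{-n}(3\sqrt n)^{-76n/\log n}|\det\Gamma|\gr(c\sqrt n)^n.
\end{equation*}
This proves the lemma. $\hfill\Box$

\medskip

\noindent\textit{Proof of Theorem \ref{th:vr}.} Translate $K$ and $L$ so that their barycenters are at the origin. Then $|K\cap(-K)|\gr2^{-n}|K|$ by \cite{MP}, and $|L-L|\ls4^n|L|$ by \cite{RS}. Hence $\vr(K,L)\ls8\vr(K\cap(-K),L-L)$, and we may assume that both bodies are symmetric. The volume ratio is unchanged when either body is replaced by a linear image. So we may also assume that $K$ and $L^\circ$ are normalized.

Let $\Lambda=C(\log n\,\log\log n)^{1/4}$, with $C\gr1$ as in Theorem \ref{th:op}. By that theorem, Lemma \ref{lem:det} applies to $\mathcal T=\{T:T(L)\subseteq\Lambda K\}$. Since $L\subseteq B_2^n\subseteq K$, the resulting matrix $\widetilde T$ satisfies $\widetilde T(L)\subseteq(\Lambda+1)K$. Using the Bourgain--Milman inequality and \eqref{eq:norm}, we conclude that
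\begin{equation*}
\vr(K,L)\ls\frac{(\Lambda+1)|K|^{1/n}}{c\sqrt n\,|L|^{1/n}}\ls C'\Lambda\sqrt n\,|K|^{1/n}|L^\circ|^{1/n}\ls C''\Lambda\sqrt n,
\end{equation*}
as claimed. $\hfill\Box$

\section{Further observations}

\noindent\textbf{1. Volume of the unit ball of a space of operators.} Theorem \ref{th:op} shows that the maps which send $L$ into $K$ form a set of large volume in $\R^{n^2}$.

\begin{corollary}
Let $n\gr3$ and let $K,L$ be symmetric convex bodies in $\R^n$. Then
\begin{equation*}
\big|\{T:T(L)\subseteq K\}\big|^{1/n^2}\gr\frac c{(\log n\,\log\log n)^{1/4}}\cdot\frac{|K|^{1/n}}{n|L|^{1/n}}.
\end{equation*}
\end{corollary}

\noindent\textit{Proof.} The two sides change by the same factor when $K$ or $L$ is replaced by a linear image, so we may assume that $K$ and $L^\circ$ are normalized. Then $|K|^{1/n}/(n|L|^{1/n})\ls C$, as in Section 7. The Gaussian density is at most $1$, so the claim follows from Theorem \ref{th:op} and homogeneity. $\hfill\Box$

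\medskip

For $K=B_\infty^n$ and $L=B_1^n$ the left hand side equals $2$, and the last fraction is of order $1$. Thus the corollary is optimal apart from the logarithmic factor.

\medskip

\noindent\textbf{2. Random rotations.} For the same pair, the norm of $U:\ell_1^n\to\ell_\infty^n$ is the largest absolute value of an entry of $U$. For a random orthogonal matrix this is of order $\sqrt{(\log n)/n}$ with high probability, whereas a normalized Hadamard matrix gives $1/\sqrt n$. A typical rotation therefore yields only $\sqrt{n\log n}$, and it is necessary in Theorem \ref{th:op} to work on an event of small probability.

\medskip

\noindent\textbf{3. The exponent $1/4$.} Two quantities are balanced in Section 6. The first is $\sqrt q$, the level at which $ne^{Cq}$ constraints of each kind can be imposed. The second is $\sqrt{(\log n\,\log\log n)/q}$, which bounds the contribution of the short parts. We do not know whether Theorem \ref{th:op} holds with an absolute constant in place of $C(\log n\,\log\log n)^{1/4}$, even if the lower bound for the probability is weakened to $e^{-Cn^2}$.

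\end{document}
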